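\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Failure of Energy Scattering for a Klein-Gordon Equation with a Short-Range Cubic Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the decay $|x|^{-2}$ of the potential is, up to a logarithm, the threshold for scattering in the energy space for the defocusing Klein-Gordon-Hartree equation in dimension $d\ge3$. We construct a nonnegative potential, of size $O(|x|^{-2}\log^N|x|)$ at infinity, for which there are arbitrarily small solutions that do not scatter. For $d\ge4$ the potential is also repulsive. A fixed part of the energy stays forever in a moving ball of radius $\sqrt t\log t$, where it is refocused by passing wave packets of summable energy. The same potential gives a counterexample to asymptotic completeness for the defocusing Hartree equation.
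\end{abstract}

\section{Introduction}

We consider the long time behaviour of real solutions of the Klein-Gordon-Hartree equation
\begin{equation}\label{KG}
\ddot u-\Delta u+u+f(u)=0,\qquad f(u)=(V*u^2)u,\qquad (t,x)\in\R\times\R^d,\ d\ge3,
\end{equation}
with data in $\cH=H^1\times L^2$. The potential $V$ is even and nonnegative, so the equation is defocusing and the conserved energy
$$E(u,\dot u)=\frac12\int\big(\dot u^2+|\nabla u|^2+u^2\big)dx+\frac14\iint V(x-x')u(x)^2u(x')^2dxdx'$$
controls the norm of $\cH$. A solution scatters if it approaches in $\cH$ a free wave, that is, a solution of $\ddot u-\Delta u+u=0$.

For the local nonlinearity $|u|^{p-1}u$, all finite energy solutions scatter when $1+\frac4d<p<1+\frac4{d-2}$, by Brenner \cite{Br} and Ginibre and Velo \cite{GV85}. Killip, Stovall and Visan \cite{KSV} reached the mass-critical power $p=1+\frac4d$ for $d=2$.

The picture is similar for the Hartree equation
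\begin{equation}\label{Har}
i\dot\psi+\Delta\psi=(V*|\psi|^2)\psi .
\end{equation}
Scattering in $H^1$ holds for radial nonincreasing $V\in L^p$ with $\max(1,\frac d4)<p<\frac d2$, and for $V=|x|^{-\gamma}$ with $2<\gamma<\min(4,d)$; see Ginibre and Velo \cite{GV00,GV08} and Nakanishi \cite{Na}. Recently Ma, Miao, Rosenzweig and Zheng \cite{MMRZ} settled the endpoint $V=|x|^{-2}$.

For \eqref{KG} with $V=|x|^{-\gamma}$, Mochizuki \cite{Mo} obtained scattering of small solutions when $2\le\gamma<\min(4,d)$. Miao and Zheng \cite{MZ}, whose work is our starting point, removed the smallness when $2<\gamma<\min(4,d)$.

None of these results goes beyond the mass-critical decay $|x|^{-2}$. On the other hand, the interaction is of short range as soon as $\gamma>1$. For data of finite variance, \eqref{Har} with $V=|x|^{-\gamma}$ does scatter in the whole range $1<\gamma<2$: see Hayashi and Tsutsumi \cite{HT} and Michelangeli and Tarulli \cite{MT}, and \cite{TY,BGTV} for local nonlinearities. One may therefore ask whether the restriction to the decay $|x|^{-2}$ is only a limitation of the methods. We prove that it is not, even for small solutions.

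\begin{theorem}\label{T1}
Let $d\ge3$ and $1<\gamma<2$. There is an even function $V_*\in C^\infty(\R^d\setminus\{0\})$ satisfying, for some $N=N(d)$,
\begin{gather}
0\le V_*(x)\le|x|^{-\gamma},\qquad|\partial^aV_*(x)|\le C_a|x|^{-\gamma-|a|},\label{V1}\\
V_*(x)\le C|x|^{-2}(\log|x|)^N\quad\text{for }|x|\ge2,\label{V2}\\
x\cdot\nabla V_*\le-\gamma V_*\quad\text{if }d\ge4,\label{V3}
\end{gather}
with the following property. Let $V=V_*+\mu|x|^{-\gamma_0}$, where $\mu\ge0$ and $2<\gamma_0<\min(4,d)$. Put $\mathcal B_t=\{|x-\frac t2e_1|\le\sqrt t\log t\}$. For every $m>0$ there are a global solution $u$ of \eqref{KG} with $\sup_t\|(u,\dot u)(t)\|_{\cH}\le2m$ and a finite energy free wave $u_+$ such that, as $t\to+\infty$,
\begin{equation}\label{asym}
\|u-u_+\|_{L^2(\mathcal B_t)}\to m,\qquad\int_{\R^d\setminus\mathcal B_t}\big(|\nabla_{t,x}(u-u_+)|^2+|u-u_+|^2\big)dx\to0 .
\end{equation}
In particular, $u$ does not scatter.
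\end{theorem}

Our second result concerns the Hartree equation with the same potential.

\begin{theorem}\label{T2}
Let $V=V_*$. For every $m>0$ there is a global solution of \eqref{Har} with $\sup_t\|\psi(t)\|_{H^1}\le2m$ and
$$\lim_{t\to+\infty}\|\psi(t)\|_{L^2(|x|\le\sqrt t\log t)}=m .$$
In particular, $\psi$ does not scatter, even in $L^2$.
\end{theorem}

\begin{remark}
The logarithm in \eqref{V2} cannot be removed. If $0\le V\lesssim|x|^{-2}+|x|^{-\gamma_0}$, all small solutions of \eqref{KG} scatter, by the usual contraction argument based on \eqref{Str} and \eqref{HLS} below, which also hold for $\gamma_0=2$.

Multiplying $u$ by a constant, we may replace $V_*$ by $\varepsilon V_*$ in Theorem \ref{T1}. Thus an arbitrarily small nonnegative short-range change of the potential destroys the defocusing scattering theorem of \cite{MZ}. By \eqref{V3}, this can happen while the virial keeps the sign it has for $|x|^{-\gamma}$.
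\end{remark}

\begin{remark}
Our potential is not radial, and for $d=3$ it does not satisfy \eqref{V3}. We do not decide whether all finite energy solutions scatter for the exact power $|x|^{-\gamma}$, $1<\gamma<2$.
\end{remark}

Yafaev \cite{Y78,Y81} discovered that a prescribed potential which decays in time can bind a solution of the linear Schr\"odinger equation. A spreading, weakly localized solution of an autonomous \emph{focusing} Schr\"odinger equation was recently constructed in \cite{WL}. In our setting the binding potential must be produced by the solution itself, through a defocusing interaction.

We outline the proof. A packet of width $\sqrt t$ keeps that width if it meets a suitable converging lens at each time $4^j$. This is the classical stability of periodic lens systems \cite{CS}. Our $j$-th lens is the potential of a second packet, of mass about $j^{-4}$, which passes at a large distance. There are two difficulties.

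First, the main packet is much heavier than the lens, so its action on itself would normally dominate. We avoid this by placing the part of $V_*$ that produces the $j$-th lens in a very thin cone. Two distant packets aligned with the cone feel it fully, while a single packet hardly feels it at all.

Second, the errors at the $j$-th step are negative powers of $j$, whereas Gronwall's inequality would lose a factor $\exp(j^C)$. We therefore define the lenses from the \emph{exact} solution. Up to admissible errors, the linear part of the equation for the remainder is then a real, slowly varying potential, and the errors simply add. As in Merle \cite{Me}, we solve backward from a large time and pass to a weak limit.

Section 2 collects linear and nonlinear estimates. We construct the potential in Section 3 and the wave packets in Section 4. Section 5 controls the remainder, and Section 6 proves the two theorems.

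We end with some notation. Let $\Box=\partial_t^2-\Delta$, $D=-i\nabla$, $\omega=(1-\Delta)^{1/2}$ and $\|u(t)\|_\cH=\|(u,\dot u)(t)\|_{\cH}$. For a solution of \eqref{KG} we put $U=u+i\omega^{-1}\dot u$, so that
\begin{equation}\label{half}
u=\Re U,\qquad i\dot U=\omega U+\omega^{-1}f(u).
\end{equation}
We work in a frame moving with speed $c=\frac12$, and set
$$y=x-cte_1,\qquad\omega_0=(1-c^2)^{-1/2},\qquad\Theta=\omega_0(cx_1-t).$$
We fix an even smooth function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Implicit constants may depend on $d,\gamma,\gamma_0,\mu,m$.

\section{Preliminaries}

\subsection{Strichartz estimates}

For an orthogonal projection $\pi$ of $\R^d$ onto a two-dimensional plane, let $L^p_\pi$ be the mixed space with inner norm $L^2$ in $(1-\pi)x$ and outer norm $L^p$ in $\pi x$. Put
$$\|w\|_{S(I)}=\sup_\pi\|w\|_{L^3(I;L^6_\pi)},\qquad q=\frac{6d}{3d-2\gamma_0}.$$
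The Gagliardo-Nirenberg inequality in the plane gives
\begin{equation}\label{GN}
\|\varphi\|_{L^6_\pi}\lesssim\|\varphi\|_2^{1/3}\|(D-\xi)\varphi\|_2^{2/3},\qquad\xi\in\R^d.
\end{equation}

\begin{lemma}
Uniformly in $\pi$, in the interval $I$ and in $t_0\in I$,
\begin{gather}
\|e^{it\omega}\varphi\|_{L^6_\pi}\lesssim|t|^{-2/3}\|\omega^2\varphi\|_{L^{6/5}_\pi},\qquad\|e^{it\omega}\varphi\|_q\lesssim|t|^{-\gamma_0/3}\|\omega^4\varphi\|_{q'},\label{disp}\\
\|w\|_{S(I)}+\|w\|_{L^3(I;L^q)}\lesssim\|w(t_0)\|_\cH+\|(\Box+1)w\|_{L^1(I;L^2)}.\label{Str}
\end{gather}
\end{lemma}

\begin{proof}
We use the following standard estimates in $\R^n$, $n\ge2$; see \cite{Br,GV85}, \cite[Section 2]{MZ}, and \cite{KSV} for $n=2$. Let $2\le p<\infty$, $\delta=\frac12-\frac1p$ and $0\le\theta\le1$. Then
$$\|e^{it\omega}\varphi\|_p\lesssim|t|^{-n\delta}\|\omega^{(n+2)\delta}\varphi\|_{p'},$$
and, if $(n-1+\theta)\delta\ge\frac23$,
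$$\|e^{it\omega}\varphi\|_{L^3L^p}\lesssim\|\varphi\|_{H^{(n+\theta)\delta-1/3}}.$$
For the $L^q$ bounds take $n=d$, with $\theta=1$ if $\gamma_0\le3$ and $\theta=0$ otherwise.

For $n=2$, $p=6$ and $\omega_s=(s^2-\Delta)^{1/2}$, rescaling gives, uniformly in $s\ge1$,
$$\|e^{it\omega_s}\varphi\|_6\lesssim|t|^{-2/3}\|\omega_s^2\varphi\|_{6/5},\qquad\|e^{it\omega_s}\varphi\|_{L^3L^6}\lesssim\|\omega_s^{2/3}\varphi\|_2 .$$
The $L^6_\pi$ bounds follow by a Fourier transform in $(1-\pi)x$ and Minkowski's inequality. Duhamel's formula gives the inhomogeneous estimate.
\end{proof}

The Hardy-Littlewood-Sobolev and Hardy inequalities yield
\begin{equation}\label{HLS}
\big\|(|x|^{-\gamma_0}*(\varphi_1\varphi_2))\varphi_3\big\|_2\lesssim\prod_{l=1}^3\|\varphi_l\|_q,\qquad\big\||x|^{-\gamma}*|\varphi|^2\big\|_\infty\lesssim\|\varphi\|_{H^1}^2 .
\end{equation}
If $0\le\tilde V(x)\le W(\pi x)$, then Cauchy-Schwarz in $(1-\pi)x$ and Young's inequality in $\pi x$ give
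\begin{equation}\label{mixed}
\big\|(\tilde V*(\varphi_1\varphi_2))\varphi_3\big\|_2\le\|W\|_{L^1(\R^2)}\prod_{l=1}^3\|\varphi_l\|_{L^6_\pi}.
\end{equation}

By \eqref{Str}, \eqref{HLS} and the standard subcritical theory (see \cite[Section 2]{MZ}), the potentials of Theorem \ref{T1} give unique global solutions in $C(\R;H^1)\cap C^1(\R;L^2)\cap L^3_{loc}(\R;L^q)$. They conserve the energy, which bounds their norms on any compact interval.

\subsection{A transversality estimate}

The next lemma will remove the oscillating part of $u^2$. Its proof is the familiar one for local smoothing \cite{KPV}. Let $\Pi$ be the Fourier projection onto $\{\xi_1\le c\omega_0/2\}$.

\begin{lemma}\label{Ltr}
If $u$ solves \eqref{KG}, then for every slab $\Sigma=\{|y_1-b|\le\rho\}$,
$$\|\Pi U\|_{L^2(I;L^2(\Sigma))}\lesssim\rho^{1/2}\big(\|U\|_{L^\infty(I;L^2)}+\|f(u)\|_{L^1(I;L^2)}\big).$$
\end{lemma}

\begin{proof}
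On $\{\xi_1\le c\omega_0/2\}$, the $\xi_1$-derivative of $\langle\xi\rangle-c\xi_1$ is negative and bounded away from zero. Take this function as a new variable in place of $\xi_1$, and apply Plancherel's theorem in $(t,y_2,\dots,y_d)$. For each fixed $y_1$, the $L^2$ norm of $e^{-it\omega}\Pi\varphi$ in these variables is then $O(\|\varphi\|_2)$. Integrate in $y_1$ and use Duhamel's formula for \eqref{half}.
\end{proof}

\section{Construction of the potential}

Let $M=100$ and $K=7dM$. Let $j_*$ be a large integer. For $j\ge j_*$ put
\begin{gather*}
\ell_j=2^j,\qquad t_j=4^j,\qquad I_j=[t_j/2,2t_j],\qquad T_j=j^{-7}t_j,\qquad h_j=j^{11}t_j^{-2},\\
L_j=10j\ell_j,\qquad H_j=j^M\ell_j,\qquad R_j=j^K\ell_j .
\end{gather*}
The $j$-th lens will act for a time of order $T_j$ around $t_j$, from a distance $R_j$.

Reading the indices of the standard basis modulo $d$, let $\nu_j=e_j$. We shall choose an orthonormal basis $\theta_j,\tau_j$ of the plane spanned by $e_{j+1},e_{j+2}$. Put $p_j=R_j\theta_j$ and $p_0=0$.

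\begin{lemma}\label{Lgeo}
The $\theta_j$ can be chosen so that the following holds. If $\alpha\ne\beta$ and $\{\alpha,\beta\}\ne\{0,j\}$, then
$$\dist(p_\alpha-p_\beta,\R\theta_j)\ge\tfrac12\max(\alpha,\beta,j)^{-3}R_\iota,$$
where $\iota$ is the smallest nonzero element of $\{\alpha,\beta\}$.
\end{lemma}

\begin{proof}
We choose $\theta_n$ by induction on $n$. For all earlier indices $\alpha,\beta,j$ we require
\begin{align}
\dist(p_\alpha-p_\beta,\R\theta_n)&\ge n^{-3}|p_\alpha-p_\beta|,\label{g1}\\
\dist(p_n-p_\beta,\R\theta_j)&\ge n^{-3}R_n.\label{g2}
\end{align}
Each of these $O(n^2)$ conditions removes a set of length $O(n^{-3})$ from the circle of possible $\theta_n$. For \eqref{g2} this is because $|p_\beta|\le R_n/2$, so the line $p_\beta+\R\theta_j$ crosses the sphere of radius $R_n$ at an angle bounded below. A choice is therefore possible if $j_*$ is large.

Now let $\alpha>\beta$. If $j>\alpha$, use \eqref{g1}. If $j<\alpha$, use \eqref{g2}. If $j=\alpha$, then $\beta\ne0$, and we use \eqref{g1} for $p_\beta-p_0$.
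\end{proof}

For fixed $j$, let $x_\perp$ be the component of $x$ orthogonal to $\theta_j$ and $\tau_j$, and let $z=R_jx/(x\cdot\theta_j)$. Define
\begin{equation}\label{Vj}
V_j(x)=h_j\Big(\frac{R_j}{|x\cdot\theta_j|}\Big)^\gamma\zeta_j(|x\cdot\theta_j|)\,\chi\Big(\frac{z\cdot\tau_j}{H_j}\Big)\chi\Big(\frac{|z_\perp|}{L_j}\Big)(z\cdot\nu_j)^2,\qquad V_*=\sum_{j\ge j_*}V_j,
\end{equation}
with $V_j(x)=0$ when $x\cdot\theta_j=0$. Here
$$\zeta_j(s)=\chi\Big(\frac s{2R_j}\Big)\ \text{ if }d\ge4,\qquad\zeta_j(s)=\chi\Big(\frac{s-R_j}{L_j}\Big)\ \text{ if }d=3 .$$
Each $V_j$ is even and nonnegative, and
\begin{equation}\label{cone}
\supp V_j\subset\big\{|x|\le5R_j,\ \dist(x,\R\theta_j)\le3j^{M-K}|x|\big\}.
\end{equation}

\begin{lemma}\label{LV}
If $j_*$ is large, $V_*$ satisfies \eqref{V1}--\eqref{V3}. Moreover:

(i) $V_j(x)\le W_j(\pi_jx)$ for a projection $\pi_j$ onto a plane, with $\|W_j\|_{L^1(\R^2)}\lesssim j^{15}$;

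(ii) $\int_{|x|\le\rho}V_*\,dx\lesssim k^{16+M-K}\rho^{d-2}$ whenever $k\ge j_*$ and $\rho\ge\ell_k$.
\end{lemma}

\begin{proof}
Since $h_jL_j^2R_j^\gamma=100j^{13+2K}R_j^{\gamma-2}$, differentiation of \eqref{Vj} gives
\begin{equation}\label{Vjb}
|\partial^aV_j(x)|\le C_aj^{13+2K+K|a|}R_j^{\gamma-2}|x|^{-\gamma-|a|}.
\end{equation}
These coefficients decay exponentially in $j$, which proves smoothness and \eqref{V1}. Summing only over $5R_j\ge|x|$ gives \eqref{V2} with $N=13+2K$. For $d\ge4$ the function $|x|^\gamma V_j$ is nonincreasing along rays, which is \eqref{V3}.

For (i), note that $h_jL_j^4\sim j^{15}$. If $d\ge4$, let $\pi_j$ project onto a plane orthogonal to $\theta_j$ and $\tau_j$. On $\supp V_j$ we have $|\pi_jx|\le2L_j|x\cdot\theta_j|/R_j\le8L_j$. Hence
$$V_j(x)\lesssim h_jL_j^2\,(L_j/|\pi_jx|)^\gamma\,\mathbf 1_{|\pi_jx|\le8L_j},$$
and (i) follows since $\gamma<2$. If $d=3$, project onto the span of $\theta_j,\nu_j$. The image of $\supp V_j$ has area $O(L_j^2)$, and $V_j\lesssim h_jL_j^2$.

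For (ii) we claim that
\begin{equation}\label{thin}
\int_{|x|\le\rho}V_j\,dx\lesssim j^{15+M-K}\rho^{d-2}\qquad\text{for all }\rho>0 .
\end{equation}
If $d\ge4$, integration over the cross sections of the cone bounds the left side by a constant times
$$h_jL_j^2\cdot H_jL_j^{d-2}R_j\min(1,\rho/R_j)^{d-\gamma}\le h_jL_j^4\,\frac{H_j}{R_j}\Big(\frac{L_j}{R_j}\Big)^{d-4}\rho^{d-2}.$$
If $d=3$, the left side is $O(h_jL_j^4H_j)$, and it vanishes for $\rho<R_j/2$. This proves \eqref{thin}, which we sum over $j\ge k/2$. By \eqref{cone} and \eqref{thin}, the terms $j<k/2$ contribute $O((k^K2^{k/2})^{d-2})$. This is exponentially smaller than $\ell_k^{d-2}$.
\end{proof}

\section{Wave packets}

\subsection{The lens system}

Let $A=\omega_0^{-1}\operatorname{diag}(1-c^2,1,\dots,1)$. Suppose that $g(t,y)$ solves
\begin{equation}\label{Sch}
i\partial_tg=\tfrac12D\cdot ADg+\frac{\Psi}{2\omega_0}g .
\end{equation}
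A direct computation gives
\begin{equation}\label{res}
(\Box+1+\Psi)(e^{i\Theta}g)=e^{i\Theta}(\partial_t^2-2c\,\partial_{y_1}\partial_t)g ,
\end{equation}
where $\partial_tg$ is taken at fixed $y$.

We only use potentials $\Psi$ that are real polynomials of degree at most two in $y$, continuous in $t$. For these, the propagator of \eqref{Sch} is unitary and preserves the Schwartz class. It transforms the operators $(y,D)$ exactly by the affine flow of
\begin{equation}\label{flow}
\dot y=A\eta,\qquad\dot\eta=-\nabla\Psi/(2\omega_0).
\end{equation}

Put
$$\kappa_j=\frac{4^d+1}{(4^d-1)\,\nu_j\cdot A\nu_j}.$$
Consider free motion on $I_j$, interrupted at $t_j$ by the kick
\begin{equation}\label{kick}
\eta\mapsto\eta-\kappa_jt_j^{-1}(y\cdot\nu_j)\nu_j .
\end{equation}
Let $\mathcal M_j$ be the resulting map from time $2t_j$ back to time $t_j/2$, written in the scaled variables $(y/\sqrt t,\sqrt t\,\eta)$. It depends only on $j$ modulo $d$. We regard affine maps of $\R^{2d}$ as square matrices of order $2d+1$.

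\begin{lemma}\label{Llens}
If affine maps $\Gamma_j$ satisfy $|\Gamma_j-\mathcal M_j|\le j^{-3/2}$ for $k\le j\le J$, then $|\Gamma_k\Gamma_{k+1}\cdots\Gamma_J|\le C(d)$.
\end{lemma}

\begin{proof}
The planes $(y_n,\eta_n)$ decouple under the $\mathcal M_j$, and each receives one kick in $d$ consecutive steps. In the $n$-th plane, the forward map over these steps is conjugate to
$$\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}\begin{pmatrix}2^{-d}&A_{nn}(2^d-2^{-d})\\0&2^d\end{pmatrix},\qquad\kappa=\frac{4^d+1}{(4^d-1)A_{nn}} .$$
This matrix has determinant $1$ and trace $0$, so its square is $-\mathrm{Id}$. Hence all products of consecutive $\mathcal M_j$ are bounded by some $C_0$. Expanding in the differences $\Gamma_j-\mathcal M_j$, we bound the perturbed product by $C_0\prod_j(1+C_0j^{-3/2})$.
\end{proof}

\subsection{Definition of the packets}

Fix integers $J\ge j_0\ge j_*$. From now on $j_0$ is large, and all constants are independent of $j_0$ and $J$. For $j\ge j_0$ put
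$$X_j(t)=p_j+H_j\frac{t-t_j}{T_j}\tau_j,\qquad\xi_j=A^{-1}\dot X_j,\qquad t_j^\pm=t_j\pm2T_j,\qquad\epsilon_j=\frac{2\omega_0\kappa_j}{\int\chi}\,j^{-4},$$
and let $X_0=\xi_0=0$. Note that $X_j\cdot\nu_j=0$. Fix an even Schwartz function $\phi$ with $\|\phi\|_2=1$.

For $\alpha\in\{0,j_0,\dots,J\}$, let $g_\alpha$ solve \eqref{Sch} with a potential $\Psi_\alpha$, specified below, and with the data
\begin{align*}
g_0(2t_J)&=\sqrt2\,m\,\ell_J^{-d/2}\phi(y/\ell_J),\\
g_j(t_j^+)&=\sqrt{\epsilon_j}\,e^{i\xi_j\cdot y}\ell_j^{-d/2}\phi\big((y-X_j(t_j^+))/\ell_j\big).
\end{align*}
The potential $\Psi_j$ will vanish unless $t\in(t_j^-,t_j^+)$, and $\Psi_0$ will vanish outside the union of these intervals.

Let $w_0=e^{i\Theta}g_0$. Let $w_j=e^{i\Theta}g_j$ on $[t_j^-,t_j^+]$, and continue $w_j$ on both sides as a free wave with matching Cauchy data. Denote by $w_j^+$ the free wave that equals $w_j$ for $t\ge t_j^+$. It depends neither on the potentials nor on $J$, and $\|w_j^+\|_\cH\lesssim j^{-2}$.

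The Cauchy data of $\Re\sum_\alpha w_\alpha$ at time $2t_J$ are thus already determined. Let $u=u_J$ be the solution of \eqref{KG} with these data. As $j_0\to\infty$, their squared norm tends to $2\omega_0^2m^2=\frac83m^2$. Their potential energy tends to $0$, because $u(2t_J)\to0$ in $L^p$ for $2<p<\frac{2d}{d-2}$. Conservation of energy therefore gives
\begin{equation}\label{apriori}
\|U(t)\|_{H^1}=\|u(t)\|_\cH\le2m,\qquad t\in\R .
\end{equation}

We now define the potentials from this exact solution:
\begin{equation}\label{Psi}
\begin{gathered}
Q_j(t,y)=h_j\,\chi\Big(\frac{t-t_j}{T_j}\Big)(y\cdot\nu_j)^2,\\
\Psi_j=\frac12Q_j*\Big(\chi\Big(\frac{|y|}{L_j}\Big)|U|^2\Big),\qquad\Psi_0=\frac12\sum_{j=j_0}^JQ_j*\Big(\chi\Big(\frac{|y-X_j|}{L_j}\Big)|U|^2\Big).
\end{gathered}
\end{equation}
The remainder
$$r=u-\Re\sum_\alpha w_\alpha$$
has zero Cauchy data at $2t_J$.

\subsection{Bounds for the packets}

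The bounds in this subsection use only \eqref{apriori}. Let $\lambda_j(t)=\ell_j(1+j^5|t-t_j|/t_j)$.

\begin{lemma}\label{Lpack}
For $j_0\le j\le J$, all $t$ and all multi-indices $a,b$,
\begin{equation}\label{loc}
\Big\|\Big(\frac{y-X_j}{\lambda_j}\Big)^a\Big(\frac{\ell_j}{j^5}(D-\xi_j)\Big)^bg_j(t)\Big\|_2\le C_{a,b}\,j^{-2}.
\end{equation}
For $t\in[t_j^-,t_j^+]$ we also have
\begin{equation}\label{centre}
\Big|\int(y\cdot\nu_j)|g_j|^2dy\Big|\lesssim j^{-6}\ell_j .
\end{equation}
Suppose that
\begin{equation}\label{g0}
\big\|(y/\sqrt t)^a(\sqrt tD)^bg_0(t)\big\|_2\le C_{a,b}\qquad\text{for all }a,b
\end{equation}
holds at $t=2t_k$. Then $\|(y/\lambda_k)^a(k^{-5}\ell_kD)^bg_0\|_2\le C'_{a,b}$ on $I_k$.
\end{lemma}

\begin{proof}
Put $Y=(y-X_j)/\ell_j$ and $Z=\ell_j(\eta-\xi_j)$. By \eqref{apriori} and \eqref{Psi}, the flow \eqref{flow} satisfies
$$t_j\dot Y=AZ,\qquad t_j|\dot Z|\lesssim j^{11}(|Y|+j)\mathbf 1_{[t_j^-,t_j^+]}.$$
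The interval $[t_j^-,t_j^+]$ has length $4j^{-7}t_j$. With $B=1+|Y(t_j^+)|+|Z(t_j^+)|$, it follows that on this interval
$$|Z|\lesssim j^5B,\qquad|Y-Y(t_j^+)|\lesssim j^{-2}B .$$
Outside it the motion is free. Since the operators $(y,D)$ follow this affine flow, we obtain \eqref{loc}. We also obtain \eqref{centre}, because $\phi$ is even and $\|g_j\|_2^2\sim j^{-4}$. The argument for $g_0$ on $I_k$ is the same.
\end{proof}

In particular $\|w_j(t)\|_\cH\lesssim j^{-2}$ for all $t$.

When working on $I_k$, we call a quantity \emph{negligible} if it is $O(2^{-\delta k})$ for some fixed $\delta>0$. We set $\lambda_0=\lambda_k$, and define the set of near indices
$$\mathcal N=\{0\}\cup\{j:\ j_0\le j\le J,\ |j-k|\le2M\log_2k\}.$$
For $j\in\mathcal N\setminus\{0\}$ we have $k^{-2M}\le\ell_j/\ell_k\le k^{2M}$. For $\alpha\in\mathcal N$ put
$$\tilde g_\alpha=\chi\Big(\frac{|y-X_\alpha|}{k\lambda_\alpha}\Big)g_\alpha,\qquad v_\alpha=\Re(e^{i\Theta}\tilde g_\alpha),\qquad g=\sum_{\alpha\in\mathcal N}\tilde g_\alpha,\qquad v=\sum_{\alpha\in\mathcal N}v_\alpha .$$
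On $I_k$ we have $\ell_j|t-t_j|/t_j\le2k^{2M}\ell_k$ for near $j$. Hence, in the variable $y$,
\begin{equation}\label{balls}
\supp v_\alpha(t)\subset B(p_\alpha,k^{4M}\ell_k).
\end{equation}
These balls are disjoint, since $|p_\alpha-p_\beta|\gtrsim k^{K-2M}\ell_k$.

\begin{lemma}\label{Ldec}
Assume \eqref{g0} at $t=2t_k$. Then $u=v+r+\sigma$ on $I_k$, where
$$\|g\|_{S(I_k)}\lesssim k^4,\qquad\|\sigma\|_{S(I_k)}\lesssim k^{-M},\qquad\|\sigma\|_{L^\infty(I_k;L^2)}\lesssim1 .$$
Moreover $\|u-r\|_{L^3(I_k;L^q)}$ is negligible.
\end{lemma}

\begin{proof}
Let $j\ne k$. By \eqref{loc}, the Cauchy data of $w_j$ at $t_j^\pm$ and their derivatives are concentrated at scale $\ell_j$. On $I_k$ we have $|t-t_j^\pm|\gtrsim\max(t_j,t_k)$. So \eqref{disp} gives
\begin{equation}\label{far}
\|w_j\|_{S(I_k)}\lesssim j^{-2}2^{-\frac23|j-k|},\qquad\|w_j\|_{L^3(I_k;L^q)}\lesssim j^{-2}t_k^{(2-\gamma_0)/6}.
\end{equation}
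The indices outside $\mathcal N$ therefore contribute $O(k^{-4M/3})$ to $\|\sigma\|_{S(I_k)}$.

Let $j$ be near. Outside $[t_j^-,t_j^+]$, the right side of \eqref{res} for $g_j$ is $O(k^Ct_k^{-3/2})$ in $L^2$, and $I_k$ lies within time $k^Ct_k$ of $t_j$. By \eqref{Str}, $w_j-e^{i\Theta}g_j$ is negligible in both space-time norms.

By Lemma \ref{Lpack} and \eqref{GN}, $\|g_\alpha-\tilde g_\alpha\|_{S(I_k)}$ is smaller than any power of $k^{-1}$. Finally, for $\alpha\in\{0,k\}$, the same lemma, \eqref{GN} and Sobolev's inequality give
$$\|g_\alpha\|_{S(I_k)}\lesssim k^{10/3},\qquad\|g_\alpha\|_{L^3(I_k;L^q)}\lesssim k^Ct_k^{(2-\gamma_0)/6}.$$
Together with \eqref{far}, these bounds prove the lemma.
\end{proof}

\section{Control of the remainder}

Let $\Gamma_k$ be the flow map of \eqref{flow} for $\Psi=\Psi_0$, from time $2t_k$ back to $t_k/2$, in the scaled variables.

\begin{proposition}\label{P}
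If $j_0$ is large, then for all $j_0\le k\le J$,
\begin{equation}\label{ind}
\sup_{t\in I_k}\|r(t)\|_\cH\le\sum_{j\ge k}j^{25-M},\qquad|\Gamma_k-\mathcal M_k|\le k^{-3/2}.
\end{equation}
Moreover \eqref{g0} holds on $I_k$, with constants independent of $k$ and $J$.
\end{proposition}

\begin{proof}
We use downward induction on $k$. Assume \eqref{ind} for all larger indices up to $J$. Then $\|r(2t_k)\|_\cH\le\sum_{j>k}j^{25-M}$. By Lemma \ref{Llens}, \eqref{g0} holds at $2t_k$ with uniform constants. Hence Lemmas \ref{Lpack} and \ref{Ldec} apply on $I_k$.

We run a continuity argument. Let $I=[t',2t_k]\subset I_k$ be such that
\begin{equation}\label{boot}
\|r\|_{L^\infty(I;\cH)}+\|r\|_{S(I)}+\|r\|_{L^3(I;L^q)}\le k^{-M/2}.
\end{equation}
The left side is continuous in $t'$; for the $S$ norm this follows from \eqref{GN}. We write $F\equiv F'$ if $\|F-F'\|_{L^1(I;L^2)}\lesssim k^{24-M}$.

\medskip\noindent{\bf Step 1: Expansion of the nonlinearity.}
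Let $V'$ be the sum of the $V_j$ with $j\le5k/(2-\gamma)$. By \eqref{Vjb}, $V_*-V'\lesssim t_k^{-2}|x|^{-\gamma}$. Also $\|u\|_{L^3(I;L^q)}\lesssim k^{-M/2}$. Therefore \eqref{HLS} gives $f(u)\equiv(V'*u^2)u$.

By \eqref{mixed} and Lemma \ref{LV}(i),
\begin{equation}\label{tri}
\|(V'*(\varphi_1\varphi_2))\varphi_3\|_{L^1(I;L^2)}\lesssim k^{16}\prod_{l=1}^3\|\varphi_l\|_{S(I)} .
\end{equation}
In particular
\begin{equation}\label{crude}
\|f(u)\|_{L^1(I;L^2)}\lesssim k^{28}.
\end{equation}
Insert $u=v+r+\sigma$. By \eqref{tri}, every term that contains $\sigma$, or at least two factors $r$, is $\equiv0$. Since the $v_\beta$ have disjoint supports,
\begin{equation}\label{exp}
f(u)\equiv(V'*v^2)r+\sum_{\alpha,\beta\in\mathcal N}F_{\alpha\beta},\qquad F_{\alpha\beta}=\big(V'*(v_\beta^2+2v_\beta r)\big)v_\alpha .
\end{equation}

\medskip\noindent{\bf Step 2: Self-interactions.}
Lemma \ref{Lpack} gives $\|v_\alpha\|_\infty^2\lesssim k^{3dM}\ell_k^{-d}$. By \eqref{balls}, only the values of $V'$ on $|x|\le\rho:=2k^{4M}\ell_k$ enter $F_{\alpha\alpha}$. Young's inequality, Lemma \ref{LV}(ii) and $K=7dM$ yield
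$$\|F_{\alpha\alpha}\|_{L^1(I;L^2)}\lesssim t_k\,\|V_*\|_{L^1(|x|\le\rho)}\,k^{3dM}\ell_k^{-d}\lesssim k^{16-7M}.$$
Thus $\sum_\alpha F_{\alpha\alpha}\equiv0$.

\medskip\noindent{\bf Step 3: Interactions of distinct packets.}
Let $\alpha>\beta$, $x\in\supp v_\alpha(t)-\supp v_\beta(t)$, and $j\le5k/(2-\gamma)$. We evaluate $V_j(x)=V_j(-x)$.

Suppose first that $\{\alpha,\beta\}\ne\{0,j\}$. Lemma \ref{Lgeo} and \eqref{balls} give
$$\dist(x,\R\theta_j)\gtrsim k^{K-2M-3}\ell_k\gtrsim k^{-4M-3}|x| .$$
By \eqref{cone}, $V_j(x)=0$. Indeed, the cone is too narrow if $j\ge k/2$, and too short if $j<k/2$.

Now let $\alpha=j$ and $\beta=0$. Then $x=X_j(t)+x'$ with $|x'|\le2k(\lambda_j+\lambda_k)$, and $x\cdot\theta_j=R_j(1+o(1))$.

Assume $|t-t_j|\ge3T_j$, which is always the case if $j\ne k$. Then
$$\lambda_j+\lambda_k\lesssim\ell_j|t-t_j|/T_j .$$
For $j\ne k$ we used here $\lambda_k\lesssim k^5\ell_k$ and $|t-t_j|\gtrsim\ell_j\ell_k$. So $|x'|$ is much smaller than $|X_j\cdot\tau_j|=H_j|t-t_j|/T_j$. It follows that $|z\cdot\tau_j|>2H_j$ in \eqref{Vj}, and again $V_j(x)=0$.

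There remains $j=k$ and $t\in I':=I\cap\{|t-t_k|\le3T_k\}$. Here $|x'|\le L_k/2$. In \eqref{Vj} the factors $\zeta_k$ and $\chi(|z_\perp|/L_k)$ equal $1$, and
$$\frac{R_k}{x\cdot\theta_k}=1+O(k^{1-K}),\qquad\frac{z\cdot\tau_k}{H_k}=\frac{t-t_k}{T_k}+O(k^{1-M}).$$
Since $h_kL_k^2\sim k^{13}t_k^{-1}$, we get $V_k(x)=Q_k(t,x)+O(k^{14-M}t_k^{-1})$. Consequently
\begin{equation}\label{pair}
\sum_{\alpha,\beta\in\mathcal N}F_{\alpha\beta}\equiv\sum_{(\alpha,\beta)=(0,k),(k,0)}\big(Q_k*(v_\beta^2+2v_\beta r)\big)v_\alpha .
\end{equation}

\medskip\noindent{\bf Step 4: Identification of the lenses.}
For $\beta\in\{0,k\}$ and $l=0,1,2$ let
$$\varphi_l=\Big(\frac{y\cdot\nu_k}{L_k}\Big)^l\chi\Big(\frac{|y-X_\beta|}{L_k}\Big),\qquad\mathfrak m_l^\beta(t)=\int\varphi_l|U|^2dy .$$
We claim that
\begin{equation}\label{mom}
\int_{I'}\Big|\frac12\mathfrak m_l^\beta-\int\varphi_l\,(v_\beta^2+2v_\beta r)\,dy\Big|\,dt\lesssim k^{1-M}t_k .
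\end{equation}

We have $\frac12|U|^2=u^2-\frac12\Re U^2$. The Fourier transform of $((1-\Pi)U)^2$ is bounded and supported in $\{\xi_1\ge c\omega_0\}$, while $\||\xi|\hat\varphi_l\|_1\lesssim L_k^{-1}$. Hence
$$\Big|\int\varphi_lU^2dy\Big|\lesssim L_k^{-1}+\|\Pi U\|_{L^2(\supp\varphi_l)} .$$
The support of $\varphi_l$ stays in $B(p_\beta,k^{4M}\ell_k)$. By Lemma \ref{Ltr} and \eqref{crude}, the integral of the right side over $I'$ is $O(k^Ct_k^{3/4})$.

On $\supp\varphi_l$ we have $u=v_\beta+r+\sigma$. Thus, by H\"older's inequality,
$$\Big|\int\varphi_l(u^2-v_\beta^2-2v_\beta r)dy\Big|\lesssim\|r\|_2^2+\|\sigma\|_{L^2(\supp\varphi_l)}\lesssim k^{-M}+L_k^{2/3}\|\sigma\|_{L^6_\pi}.$$
Integration in time proves \eqref{mom}.

On $I'$ the cutoff in $\varphi_l$ equals $1$ on $\supp v_\beta$, and $|y\cdot\nu_k|\le L_k$ on $\supp v_\alpha$. Expand the square in $Q_k$ and compare \eqref{pair} with \eqref{Psi}. By \eqref{mom}, the difference is $O(k^{14-M})$ in $L^1(I;L^2)$. So \eqref{exp} becomes
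\begin{equation}\label{fu}
f(u)\equiv(V'*v^2)r+\Psi_0v_0+\Psi_kv_k .
\end{equation}

\medskip\noindent{\bf Step 5: The equation for $r$.}
We have $\|[\omega,\varphi_l]\|_{L^2\to L^2}\lesssim\||\xi|\hat\varphi_l\|_1$. Hence \eqref{half} gives
$$\Big|\frac d{dt}\mathfrak m_l^\beta\Big|\lesssim L_k^{-1}+\|f(u)\|_2 .$$
This controls the time derivatives of the coefficients of $\Psi_0$ and $\Psi_k$. Differentiating \eqref{Sch} and using Lemma \ref{Lpack}, we obtain for $\alpha\in\{0,k\}$
$$\|(\partial_t^2-2c\,\partial_{y_1}\partial_t)g_\alpha\|_2\lesssim k^C\big(t_k^{-3/2}+t_k^{-1}\|f(u)\|_2\big).$$
By \eqref{crude}, this is negligible in $L^1(I)$. All other $w_j$ are free waves on $I_k$. So \eqref{res}, with Lemma \ref{Lpack} for the tails, gives
$$(\Box+1)\Re\sum_\alpha w_\alpha\equiv-\Psi_0v_0-\Psi_kv_k .$$

Next put $\Phi=\frac12V'*|g|^2\ge0$, so that $V'*v^2=\Phi+\frac12\Re V'*(e^{2i\Theta}g^2)$. By Lemma \ref{Lpack}, both $g$ and $\ell_k\nabla_{t,x}g$ are $O(k^C)$ in $L^2$ and $O(k^C\ell_k^{-d/2})$ in $L^\infty$. In the oscillating term, integrate by parts once in $x_1$. Using \eqref{Vjb} and $\gamma+1<d$, we find
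\begin{equation}\label{Phi}
\|\Phi\|_\infty\lesssim k^Ct_k^{-\gamma/2},\qquad\|\partial_t\Phi\|_\infty+\|V'*(e^{2i\Theta}g^2)\|_\infty\lesssim k^Ct_k^{-(\gamma+1)/2}.
\end{equation}
Since $\gamma>1$, the last quantity is negligible in $L^1(I)$. With \eqref{fu}, we conclude that
\begin{equation}\label{req}
(\Box+1+\Phi)r\equiv0 .
\end{equation}

\medskip\noindent{\bf Step 6: Closing the continuity argument.}
The quantity $\mathcal E=\|r\|_\cH^2+\int\Phi r^2dx$ satisfies
$$\Big|\frac d{dt}\mathcal E^{1/2}\Big|\le\|\partial_t\Phi\|_\infty\mathcal E^{1/2}+\|(\Box+1+\Phi)r\|_2 .$$
By \eqref{boot}, \eqref{Phi} and \eqref{req}, for large $j_0$,
\begin{equation}\label{en}
\sup_I\|r\|_\cH\le\|r(2t_k)\|_\cH+Ck^{24-M}\le\sum_{j\ge k}j^{25-M}\lesssim k^{26-M}.
\end{equation}

Only $O(k)$ projections $\pi_j$ occur in the proof of \eqref{tri}, and $\|g\|_{S(I)}\lesssim k^4$. Given a small constant $\delta>0$, we can therefore split $I$ into $O(k^{37})$ intervals $I''$ on which $\|g\|_{L^3(I'';L^6_{\pi_j})}\le\delta k^{-8}$ for all these $j$. On each of them
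$$\|\Phi r\|_{L^1(I'';L^2)}\lesssim\delta^2\|r\|_{S(I'')},$$
and this term can be absorbed in \eqref{Str}. Using \eqref{req} and \eqref{en}, and summing the cubes of the norms, we get
$$\|r\|_{S(I)}+\|r\|_{L^3(I;L^q)}\lesssim k^{39-M}.$$
As $M=100$, this improves \eqref{boot}. Hence \eqref{boot} and \eqref{en} hold with $I=I_k$.

\medskip\noindent{\bf Step 7: The flow of the main packet.}
On $[t_k^-,t_k^+]$, Lemma \ref{Lpack} and an integration by parts give
$$\int\varphi_l\,v_k^2\,dy=\frac12\int\Big(\frac{y\cdot\nu_k}{L_k}\Big)^l|g_k|^2dy+O(k^{-M})\qquad(\beta=k).$$
Combine this with \eqref{mom}, \eqref{boot}, \eqref{centre} and $\|g_k\|_2^2=\epsilon_k$. We obtain
\begin{equation}\label{coef}
\int_{t_k^-}^{t_k^+}\Big(|\mathfrak m_0^k-\epsilon_k|+\frac{L_k}{\ell_k}|\mathfrak m_1^k|\Big)dt\lesssim k^{-6}T_k .
\end{equation}

In the variables $Y=y/\ell_k$, $Z=\ell_k\eta$, the flow for $\Psi_0$ on $I_k$ reads
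$$t_k\dot Y=AZ,\qquad\dot Z=-\frac{k^4}{2\omega_0T_k}\,\chi\Big(\frac{t-t_k}{T_k}\Big)\Big(\mathfrak m_0^k\,Y\cdot\nu_k-\frac{L_k}{\ell_k}\mathfrak m_1^k\Big)\nu_k .$$
Its coefficients are bounded in $L^1(I_k)$. So the flow is uniformly bounded, and \eqref{g0} holds throughout $I_k$.

On $[t_k^-,t_k^+]$, $Y$ changes by $O(k^{-7})$ for bounded data. By \eqref{coef} and the definition of $\epsilon_k$, the flow across this interval is the kick \eqref{kick}, up to an affine error $O(k^{-2})$. Therefore $|\Gamma_k-\mathcal M_k|\le Ck^{-2}\le k^{-3/2}$. This completes the induction.
\end{proof}

\section{Non-scattering solutions}

\subsection{The Klein-Gordon case: proof of Theorem \ref{T1}}

The properties of $V_*$ were proved in Lemma \ref{LV}. Fix $j_0$ as in Proposition \ref{P}, and let $u_+=\Re\sum_{j\ge j_0}w_j^+$. This series converges in $\cH$.

Let $t\in I_k$ with $j_0\le k\le J$. Then $w_j(t)=w_j^+(t)$ for $j<k$, so
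$$\|(u_J-u_+-\Re w_0)(t)\|_\cH\lesssim\|r(t)\|_\cH+\sum_{j\ge k}j^{-2}\lesssim k^{-1}.$$
By \eqref{g0} and $\|g_0\|_2^2=2m^2$, we have $\|\Re w_0(t)\|_2=m+O(k^{-1})$. Again by \eqref{g0}, both $w_0$ and $\nabla_{t,x}w_0$ are $O(k^{-1})$ in $L^2(\R^d\setminus\mathcal B_t)$. Hence, uniformly in $J$,
\begin{equation}\label{unif}
\begin{gathered}
\|u_J-u_+\|_{L^2(\mathcal B_t)}=m+O(k^{-1}),\\
\int_{\R^d\setminus\mathcal B_t}\big(|\nabla_{t,x}(u_J-u_+)|^2+|u_J-u_+|^2\big)dx\lesssim k^{-2}.
\end{gathered}
\end{equation}

Let $J\to\infty$. By \eqref{apriori} and the equation, a subsequence of $(u_J,\dot u_J)$ converges weakly in $\cH$, at every time, to some $(u,\dot u)$. Moreover $u_J\to u$ in $C_{loc}(\R;L^p_{loc})$ for $p<\frac{2d}{d-2}$.

The potential $V$ belongs to $L^s_{loc}$ for some $s>\max(1,\frac d4)$ and tends to zero at infinity. Hence $f(u_J)\to f(u)$ in distributions. The local $L^3L^q$ bounds pass to the limit, so $u$ is a solution of \eqref{KG} in the class of Section 2. Local strong convergence and weak lower semicontinuity preserve \eqref{apriori} and \eqref{unif}. This proves \eqref{asym}.

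Finally, every finite energy free wave tends to zero in $L^2(\mathcal B_t)$. For Schwartz data this follows from the $t^{-d/2}$ decay, and in general by density. Thus $\|u(t)\|_{L^2(\mathcal B_t)}\to m>0$, and $u$ approaches no free wave. \qed

\subsection{The Hartree case: proof of Theorem \ref{T2}}

We repeat the construction with $y=x$, $\Theta=0$, $A=2\,\mathrm{Id}$ and $U=\psi$. In place of \eqref{Sch} we use $i\partial_tg=-\Delta g+\Psi g$, and we drop the factors $\frac12$ in \eqref{Psi}. Accordingly we take
$$\epsilon_j=\frac{\kappa_j}{2\int\chi}\,j^{-4},\qquad\|g_0\|_2=m,\qquad w_\alpha=g_\alpha\ \text{ for all }t .$$
Let $\psi=\psi_J$ be the global $H^1$ solution of \eqref{Har} that equals $\sum_\alpha g_\alpha$ at time $2t_J$, and put $r=\psi-\sum_\alpha g_\alpha$. Conservation of mass and energy gives $\|\psi\|_{H^1}\le2m$.

The two-dimensional dispersive and Strichartz estimates for $e^{it\Delta}$ give the $L^6_\pi$ parts of \eqref{disp} and \eqref{Str}, with $L^2$ in place of $\cH$. The $L^q$ norms are not needed. Thus Lemmas \ref{Llens}, \ref{Lpack} and \ref{Ldec} hold as before, with $v_\alpha=\tilde g_\alpha$.

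In Proposition \ref{P} we now measure $r$ in $L^\infty L^2\cap S$. Steps 1--4 apply with $|v_\beta|^2+2\Re(\bar v_\beta r)$ in place of $v_\beta^2+2v_\beta r$. There is no oscillating term and no factor $\frac12$ in \eqref{mom}. The packets solve their linear equations exactly, so Step 5 reduces to
$$(i\partial_t+\Delta-V'*|g|^2)r\equiv0 .$$
Since the potential here is real, we get \eqref{en} for $\|r\|_2$. The rest of Steps 6 and 7 is the same, with the new normalization of $\epsilon_j$.

The $g_j$ are free waves for $t\ge t_j^+$. Let $e^{it\Delta}\psi_+$ be the sum of these free waves over $j\ge j_0$. As before, uniformly in $J$,
$$\|\psi_J(t)-e^{it\Delta}\psi_+\|_{L^2(|x|\le\sqrt t\log t)}=m+O(k^{-1}),\qquad t\in I_k,\ j_0\le k\le J .$$
A weak limit of the $\psi_J$ is a distributional solution in $L^\infty H^1$ with the same bounds. It is a strong solution, because the nonlinearity is locally Lipschitz on $H^1$ by Hardy's inequality. Free Schr\"odinger waves with $L^2$ data tend to zero in $L^2(|x|\le\sqrt t\log t)$, and the theorem follows. \qed

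\end{document}
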